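\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\nnot}{\mathtt{not}\ }
\newcommand{\SUM}{\mathit{SUM}}
\newcommand{\AVG}{\mathit{AVG}}
\newcommand{\COUNT}{\mathit{COUNT}}
\newcommand{\MIN}{\mathit{MIN}}
\newcommand{\MAX}{\mathit{MAX}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\At}{\mathit{At}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Aggregates with Disequality as Weight Constraint Programs:\\ Translation and Size Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and You showed that aggregate programs, under the answer set semantics based on conditional satisfaction, can be represented compactly by weight constraint programs, provided that the comparison $\neq$ is not used. They left open how to treat $\SUM\neq k$ and $\AVG\neq k$. We remove the restriction and determine what its removal costs. We translate all standard aggregates, modularly, into strongly satisfiable programs whose stable models correspond one-to-one to the answer sets. An aggregate $\SUM\neq k$ or $\AVG\neq k$ with $n$ atoms and total weight $T$ becomes a normal program of size $O(\min\{nT,2^{n/2}\})$, and every other aggregate needs $O(n)$ literals. We then prove a lower bound that uses no complexity-theoretic assumption. For every $\eps>0$ there is $c>0$ such that faithful modular encodings by weight constraint programs require size $\min\{T,2^{cn}\}^{1-\eps}$ in the worst case. Thus the exponent of $T$ in our translation is optimal, and the optimal size in terms of $n$ is $2^{\Theta(n)}$.
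\end{abstract}

\noindent\textbf{Keywords:} Answer set, Weight constraint, Aggregates, Modular translation, Lower bound.

\section{Introduction}

Weight constraints and aggregates allow an answer set program to reason about a set of atoms as a whole. Weight constraints come with the {\em stable model semantics} of \cite{SNS02}, which has efficient implementations. For recursive aggregates several semantics are in use (see \cite{AFG23}). We consider the one based on conditional satisfaction \cite{SP07,PDB07}, and call it the {\em answer set semantics}.

Liu and You \cite{LY13} related the two. They introduced {\em strongly satisfiable} programs, on which the semantics agree, and used them to prove a representation theorem: an aggregate program that does not use $\neq$ has a compact translation into a weight constraint program whose stable models yield its answer sets \cite[Section 5.2]{LY13}. They observed that $\COUNT\neq k$ can be split into the cases $<$ and $>$, and that such a split is unsound for sums. They left the treatment of $\SUM\neq k$ and $\AVG\neq k$ as an open problem.

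These two aggregates raise the complexity of reasoning to the second level of the polynomial hierarchy \cite{SP07,AFG23}. This rules out a polynomial-time translation unless the hierarchy collapses, but it does not say how large a translation must be. The existing approaches pay in different ways. Unfolding into normal rules \cite{PDB03} can take exponential size even for small weights. The polynomial translation of Alviano, Faber and Gebser \cite{AFG15} is for a different semantics and uses disjunctive heads. Evaluating a sum by its least and greatest possible values is tractable but can lose answer sets (see \cite{VBD22}).

In this paper we prove the representation theorem with no restriction on the comparison, and with a one-to-one correspondence of models (Theorem~\ref{thm:translation}). We then show that the size of the translation is essentially the best possible (Theorem~\ref{thm:lower}). Let $\sigma(n,T)$ be the worst-case size of a smallest encoding of $\SUM\neq k$ with at most $n$ atoms and total weight at most $T$. For every $\eps>0$ there is $c>0$ such that
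\begin{equation}\label{eq:main}
\min\{T,2^{cn}\}^{1-\eps}\ \le\ \sigma(n,T)\ \le\ O\bigl(\min\{nT,2^{n/2}\}\bigr)
\end{equation}
whenever $n$ and $T$ are large. The same holds for $\AVG\neq k$. The lower bound is unconditional. It applies to encodings with auxiliary atoms, choices, upper bounds and positive loops, however long they take to compute.

The two upper bounds correspond to the Subset Sum algorithms of Bellman \cite{Bel57} and of Horowitz and Sahni \cite{HS74}. The closest analogue of the lower bound that we know is that of Abboud et al.\ \cite{ABHS22}, which concerns the running time of Subset Sum and assumes the Strong Exponential Time Hypothesis. Our proof passes through monotone circuits, as do the lower bounds for hazard-free circuits in \cite{IKL19}. The published bounds that we know for explicit monotone functions of $n$ inputs reach $2^{n^{1/2-o(1)}}$ \cite{CKR22}. This is too weak for (\ref{eq:main}), so we prove the bound that we need directly. We follow the outline of the lifting method \cite{RM99,GGKS20}, including the deletion of small exceptional sets, which goes back to \cite{Raz85}.

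Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:agree} shows that strong satisfiability is also necessary for the semantics to agree. Section~\ref{sec:translation} presents the translation and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Programs are finite and propositional, and their weights and bounds are integers. Logarithms are binary, and $[N]=\{1,\dots,N\}$.

\subsection{Weight Constraint Programs}

A {\em weight constraint} $W$ has the form $l\,[\ell_1=w_1,\dots,\ell_n=w_n]\,u$, where each $\ell_i$ is an atom $p$ or its negation $\nnot p$, the weights are nonnegative, and either bound may be absent. Let $w(W,M)$ be the total weight of the literals true in the set of atoms $M$. Then $M\models W$ if $l\le w(W,M)\le u$. A literal $\ell$ abbreviates $1\,[\ell=1]$. The {\em reduct} $W^M$ is obtained by dropping the upper bound and the negative literals, and subtracting from $l$ the weights of the negative literals true in $M$.

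A {\em weight constraint program} $P$ is a set of rules $W_0\leftarrow W_1,\dots,W_j$. Its {\em size} is the number of literal occurrences plus the number of binary digits in its weights and bounds. Its atoms form the set $\At(P)$. For each rule whose body upper bounds are respected by $M$, and each $p\in M$ occurring positively in $W_0$, the reduct $P^M$ contains $p\leftarrow W_1^M,\dots,W_j^M$. We write $\cl(\Pi)$ for the least set closed under the rules $\Pi$, and we identify a set of atoms with the corresponding facts. A {\em stable model} of $P$ is a model $M$ of $P$ with $M=\cl(P^M)$ \cite{SNS02}.

Following \cite{LY13}, $W$ is {\em strongly satisfiable} if $M\models W$ implies $w(W,M\setminus V)\le u$ for every set $V$ of atoms occurring negatively in $W$. A program is strongly satisfiable if all its body constraints are.

We call $P$ {\em plain} if its heads are atoms and its bodies have no upper bounds, and {\em normal} if moreover its bodies consist of literals. Plain programs are strongly satisfiable. For plain $P$, let $P[M]$ be the result of replacing every body constraint by its reduct. Then
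\begin{equation}\label{eq:plain}
M \text{ is a stable model of } P \iff M=\cl(P[M]).
\end{equation}
Indeed, $M\models P$ iff $M$ is closed under $P[M]$, and in that case the rules with heads outside $M$ never fire.

\subsection{Aggregate Programs}

An {\em aggregate} $A$ has the form $\mathit{aggr}[p_1=w_1,\dots,p_n=w_n]\ \mathtt{op}\ k$. Here $\mathit{aggr}$ is one of $\SUM$, $\COUNT$, $\AVG$, $\MIN$, $\MAX$, the comparison $\mathtt{op}$ is one of $<,\le,=,\neq,\ge,>$, and the weights may be negative. The atoms $p_i$ are distinct and form the set $\Dom(A)$; we use this notation for weight constraints too. We have $I\models A$ if $\mathit{aggr}$, applied to the multiset of weights of the atoms in $I$, compares with $k$ as stated. On the empty multiset, $\AVG$, $\MIN$ and $\MAX$ aggregates are false. The {\em total weight} of $A$ is $\sum_i|w_i|$ for $\SUM$ and $\sum_i|w_i-k|$ for $\AVG$.

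An {\em aggregate program} $P$ has rules $h\leftarrow A_1,\dots,A_j$, where $h$ is an atom and each $A_i$ is an aggregate or a literal. For $R\subseteq M$, the set $R$ {\em conditionally satisfies} $A$ with respect to $M$, written $R\models_M A$, if $I\models A$ whenever $R\subseteq I\subseteq M$. Let $K_P(R,M)$ be the set of heads of the rules all of whose body elements are conditionally satisfied in this way. If $M$ is a model of $P$, then $K_P(\cdot,M)$ is a monotone operator on the subsets of $M$. A model $M$ is an {\em answer set} if it is the least fixpoint of this operator \cite{SP07}. The same definitions apply when the $A_i$ are weight constraints.

\subsection{Encodings}

We use the usual notion of a faithful and modular translation \cite{Jan06,AFG15}: a rule is translated without knowledge of its context, and models are preserved one-to-one.

\begin{definition}\label{def:encoding}
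Let $A$ be an aggregate and $h\notin\Dom(A)$. Let $Q$ be a weight constraint program, and call its atoms outside $\Dom(A)\cup\{h\}$ {\em auxiliary}. Then $Q$ is an {\em encoding} of $A$ if, for every normal program $C$ without auxiliary atoms, deleting the auxiliary atoms is a bijection from the stable models of $C\cup Q$ onto the answer sets of $C\cup\{h\leftarrow A\}$.
\end{definition}

Conditional satisfaction can be observed in very simple contexts. For $R\subseteq M\subseteq\Dom(A)$, let
\[
C_{R,M}=R\cup\{p\leftarrow h\mid p\in M\setminus R\}.
\]

\begin{lemma}\label{lem:test}
Let $A$ be an aggregate or a weight constraint. Then $M\cup\{h\}$ is an answer set of $C_{R,M}\cup\{h\leftarrow A\}$ iff $R\models_M A$.
\end{lemma}

\begin{proof}
The set $M\cup\{h\}$ is a model. If $R\models_M A$, the operator derives $R$, then $h$, then the rest of $M$. Otherwise $R$ is a fixpoint, so $h$ is not derived.
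\end{proof}

\section{The Limit of Agreement between the Semantics}\label{sec:agree}

Before introducing auxiliary atoms, we check that the agreement theorem of \cite{LY13} cannot be extended to more constraints.

Call $W$ {\em pure} if no atom occurs in it both positively and negatively. Let $W$ be pure and $R\subseteq M$. Among the sets $I$ with $R\subseteq I\subseteq M$, the weight $w(W,I)$ is least when $I$ agrees with $R$ on the positive atoms of $W$ and with $M$ on the negative ones. Hence
\begin{equation}\label{eq:pure}
R\models W^M\iff w(W,I)\ge l\ \text{ whenever } R\subseteq I\subseteq M .
\end{equation}

\begin{theorem}\label{thm:agree}
Let $W$ be pure and $h\notin\Dom(W)$. The stable models and the answer sets of $C\cup\{h\leftarrow W\}$ coincide for all normal programs $C$ iff $W$ is strongly satisfiable.
\end{theorem}

\begin{proof}
($\Leftarrow$) This direction is due to \cite{LY13}. Suppose $R\models W^M$ and $w(W,M)\le u$. Then $M\models W$. The largest weight between $R$ and $M$ is attained by removing negatively occurring atoms from $M$, so it is at most $u$, and $R\models_M W$ by (\ref{eq:pure}). The converse implication also follows from (\ref{eq:pure}). So in any model the two semantics derive the same atoms.

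($\Rightarrow$) Suppose $M\subseteq\Dom(W)$, $M\models W$ and $w(W,R)>u$, where $R=M\setminus V$ and the atoms of $V$ occur negatively. Then $R\models W^M$, so $M\cup\{h\}$ is a stable model of $C_{R,M}\cup\{h\leftarrow W\}$. By Lemma~\ref{lem:test} it is not an answer set.
\end{proof}

\begin{example}
Purity is needed, here and in the agreement theorem of \cite{LY13}. The program $\{h\leftarrow 1\,[a=1,\nnot a=1],\ a\leftarrow h\}$ is strongly satisfiable. Its answer set $\{a,h\}$ is not a stable model.
\end{example}

\section{Translating All Standard Aggregates}\label{sec:translation}

We first build, for each aggregate, rules whose reduct computes conditional satisfaction. We then assemble these rules into a translation of programs.

\subsection{Aggregates as Evaluators}

\begin{definition}
An {\em evaluator} for $A$ is a plain program $E$, with a distinguished new atom $q_A$, that has two properties. First, its heads are new atoms, and only atoms of $\Dom(A)$ occur negatively. Second, for all $R\subseteq M\subseteq\Dom(A)$,
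\[
q_A\in\cl(E[M]\cup R)\iff R\models_M A .
\]
\end{definition}

A {\em diagram} for $A$ is a deterministic automaton with levels $0,\dots,n$ of states. It has one state on level $0$, reads the truth values of $p_1,\dots,p_n$ in order, and accepts exactly the models of $A$.

\begin{lemma}\label{lem:diagram}
If $A$ has a diagram with $S$ states, then it has a normal evaluator of size $O(S)$.
\end{lemma}

\begin{proof}
Use the states as atoms, with $q_A$ the initial state. The accepting states on level $n$ are facts. For a state $q$ on level $i-1$, with successors $q_1$ for $p_i$ true and $q_0$ for $p_i$ false, include
\[
q\leftarrow q_1,\ p_i \qquad\qquad q\leftarrow q_0,\ \nnot p_i \qquad\qquad q\leftarrow q_0,\ q_1 .
\]
We show by downward induction on the level that $q\in\cl(E[M]\cup R)$ iff every $I$ with $R\subseteq I\subseteq M$ is accepted from $q$. This is clear on level $n$. If $p_i\in R$, the second rule cannot fire, and $q$ is derived iff $q_1$ is. If $p_i\notin M$, the first cannot fire, and $q$ is derived iff $q_0$ is. If $p_i\in M\setminus R$, only the third can fire, and $q$ is derived iff both successors are. In each case these are exactly the successors that the sets $I$ can take.
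\end{proof}

Encoding linear constraints through diagrams is standard \cite{ES06}. The third rule is the consensus term of hazard-free switching circuits \cite{Huf57}.

\begin{lemma}\label{lem:evaluators}
An aggregate $\SUM\neq k$ or $\AVG\neq k$ with $n\ge1$ atoms and total weight at most $T\ge 1$ has a normal evaluator of size $O(\min\{nT,2^{n/2}\})$. Every other aggregate with $n\ge 1$ atoms has an evaluator with $O(n)$ literal occurrences.
\end{lemma}

\begin{proof}
For $\SUM\neq k$, take the partial sums as states. Level $i$ has at most $\min\{T+1,2^i\}$ of them. On each level, merge the sums that the remaining weights cannot complete to $k$; the successors of such a sum are again of this kind. At most $2^{n-i}+1$ states remain on level $i$. Summing over the levels gives the bound. For $\AVG\neq k$, use the weights $w_i-k$ and the bound $0$, and add one state per level recording that no atom has been true so far.

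For $\MIN$ and $\MAX$, with any comparison, a diagram only has to remember whether a weight below $k$, equal to $k$, or above $k$ has been seen.

The remaining cases are as in \cite{LY13}. For $\SUM\ge k$, replace each $p_i=w_i$ with $w_i<0$ by $\nnot p_i=|w_i|$ and add $|w_i|$ to $k$. This gives an equivalent pure constraint $W$ without an upper bound, and $q_A\leftarrow W$ is an evaluator by (\ref{eq:pure}). The comparisons $>,\le,<$ reduce to $\ge$ by shifting the bound and changing signs, and $\COUNT$ is a sum with unit weights. An equality is a conjunction of two inequalities. The aggregate $\AVG\ \mathtt{op}\ k$ is the conjunction of $\COUNT\ge1$ and $\SUM[\dots,p_i=w_i-k,\dots]\ \mathtt{op}\ 0$. A conjunction is conditionally satisfied iff each conjunct is, so we put the conjuncts in one body. Finally, the counts of the sets between $R$ and $M$ are consecutive integers. So $\COUNT\neq k$ is evaluated by one rule for $>$ and one for $<$.
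\end{proof}

\begin{example}
Let $A$ be $\SUM[p_1=1,p_2=2,p_3=-3]\neq-1$, with $R=\{p_1\}$ and $M=\{p_1,p_2,p_3\}$. Liu and You use this instance to show that splitting into $<$ and $>$ fails. Before merging, write $q_{i,z}$ for the state on level $i$ with partial sum $z$. The third rule derives $q_{2,1}$ from the facts $q_{3,1},q_{3,-2}$, and $q_{2,3}$ from the facts $q_{3,3},q_{3,0}$. It then derives $q_{1,1}$. Since $p_1\in R$, the first rule gives $q_A$.
\end{example}

\subsection{The Translation of Programs}

Given an aggregate program $P$, let $\tau(P)$ be obtained by replacing each aggregate $A$ by $q_A$ and adding its evaluator from Lemma~\ref{lem:evaluators}. Different evaluators use different new atoms.

\begin{theorem}\label{thm:translation}
Let $P$ be any aggregate program. Then $\tau(P)$ is strongly satisfiable, and $L\mapsto L\cap\At(P)$ is a bijection from the stable models of $\tau(P)$ onto the answer sets of $P$.
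\end{theorem}

\begin{proof}
The program $\tau(P)$ is plain, and only atoms of $P$ occur negatively in it. Fix $M\subseteq\At(P)$. By (\ref{eq:plain}), the only candidate for a stable model $L$ with $L\cap\At(P)=M$ is $L_M=\cl(\tau(P)[M])$, and it is such a model iff $L_M\cap\At(P)=M$.

Compute $L_M$ by alternately closing under the evaluator rules and applying the other rules once. Let $\emptyset=R_0\subseteq R_1\subseteq\cdots$ be the successive sets of atoms of $P$. By the definition of an evaluator, $R_{j+1}=K_P(R_j,M)$ as long as $R_j\subseteq M$. Thus $L_M\cap\At(P)=M$ iff the iteration of $K_P(\cdot,M)$ from $\emptyset$ stays inside $M$ and reaches $M$. This holds if $M$ is an answer set. Conversely, if it holds, then $K_P(M,M)=M$, so $M$ is a model of $P$ and hence an answer set.
\end{proof}

Since $\tau$ leaves normal rules unchanged, $\tau(\{h\leftarrow A\})$ is an encoding of $A$. This proves the upper bound in (\ref{eq:main}).

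\section{The Size of Encodings}\label{sec:lower}

We now prove the lower bound. We first extract a monotone network from an encoding and define the hard aggregates. We then show that the sets recognized by the nodes of a small network become simple after hashing, and derive a contradiction from this.

\subsection{Encodings as Monotone Networks}

A {\em network} over a set $D$ of atoms is a finite set of nodes. Each node is an input $p\in D$, a constant $0$ or $1$, or a {\em gate} $a_1\wedge a_2$ or $a_1\vee a_2$ over nodes $a_1,a_2$. Cycles are allowed. Given $R\subseteq D$, the inputs in $R$ and the constant $1$ are true at all stages, and the other inputs and $0$ are false. Gates are false at stage $0$, and at stage $j+1$ they are evaluated on the values of stage $j$. If there are $S$ nodes, the values are stable from stage $S$ on. We say that $R$ {\em derives} the nodes that are then true.

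\begin{lemma}\label{lem:network}
Let $D=\Dom(A)$ and $D\models A$. If $A$ has an encoding of size $s$, then some network with $O(|D|+s\log^2 s)$ nodes has a node that is derived by $R\subseteq D$ iff $R\models_D A$.
\end{lemma}

\begin{proof}
Let $Q$ be the encoding, and write $C_R$ for $C_{R,D}$. By Lemma~\ref{lem:test} and Definition~\ref{def:encoding}, $C_D\cup Q$ has exactly one stable model $L$ that contains $D\cup\{h\}$. We claim that
\begin{equation}\label{eq:reduct}
h\in\cl(R\cup Q^L)\iff R\models_D A .
\end{equation}

($\Rightarrow$) The set $\cl(C_R\cup Q^L)$ contains $h$ and hence $D$, so it equals $\cl(D\cup Q^L)=L$. Thus $L$ is a stable model of $C_R\cup Q$, and $R\models_D A$ by Lemma~\ref{lem:test}.

($\Leftarrow$) The program $C_R\cup Q$ has a stable model $L'\supseteq D\cup\{h\}$. As $L'=\cl(C_R\cup Q^{L'})$ contains $D$, it equals $\cl(D\cup Q^{L'})$. So $L'$ is a stable model of $C_D\cup Q$, and $L'=L$. If $\cl(R\cup Q^L)$ omitted $h$, it would be closed under $C_R$ and would therefore contain $L$, a contradiction.

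We now turn $Q^L$ into a network. The node of an atom $p$ is the disjunction of the bodies of its rules and, if $p\in D$, of the input $p$. Each body is built once, as the conjunction of its constraints. For a constraint we use the sorting construction of \cite{ES06,BGJ14}, as follows.

Let the reduced constraint have lower bound $l>0$; otherwise it is the constant $1$. Take the least $e$ such that $2^e$ exceeds $l$ and all weights. Add the constant $1$ with weight $2^e-l$, so that we must test whether the sum reaches $2^e$. For $j=0,\dots,e-1$, list the summands whose weight has digit $1$ in position $j$, together with the carries from position $j-1$. Sort the list, true values first, and let the outputs in even places be the carries from position $j$. The sum reaches $2^e$ iff some carry from position $e-1$ is true.

The total length of the lists is at most twice the number of digits $1$, which is $O(s)$ over all constraints. A list of length $z$ is sorted by $O(z\log^2z)$ gates \cite{Bat68}. The atoms derived in this network are those of $\cl(R\cup Q^L)$, so the node of $h$ is as required.
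\end{proof}

\subsection{The Hard Aggregates}\label{sec:hard}

Fix $0<\eps<1/10$. There is a constant $\Delta\ge2$ such that, for every large even $N$, some $\Delta$-regular loopless multigraph $\Gamma$ on $[N]$ has the following property:
\begin{equation}\label{eq:mixing}
\text{any two disjoint sets of at least $\eps N$ vertices are joined by an edge.}
\end{equation}
To see this, take the union of $\Delta$ random perfect matchings. Exposing the partners of the first set one at a time shows that one matching misses a given pair of sets with probability at most $(1-\eps)^{\eps N/2}$. There are at most $4^N$ pairs, so a large $\Delta$ suffices.

Let $m=2^b$, and identify $\Sigma=\{0,\dots,m-1\}$ with $\F^b$. Throughout, $b$ is sufficiently large in terms of $\eps$, and $N$ is sufficiently large in terms of $\eps$ and $b$. The set $D$ consists of $G=N+\Delta N/2$ groups of atoms:
\begin{itemize}
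\item for each vertex $i$, the atoms $p_{i,u}$ with $u\in\Sigma$;
\item for each edge $e$ with ends $i<i'$, the atoms $p_{e,u,u'}$ with $u,u'\in\Sigma$.
\end{itemize}
Thus $|D|<\Delta m^2N$. For $x\in\Sigma^N$, let $F_x$ consist of all atoms $p_{i,x_i}$ and $p_{e,x_i,x_{i'}}$.

The weights in the next lemma adapt the reduction of \cite{ABHS22}, which rests on Behrend's use of convexity \cite{Beh46}. For a set $F$ we write $\omega(F)=\sum_{p\in F}\omega(p)$, and likewise for other functions.

\begin{lemma}\label{lem:weights}
There are positive integer weights $\omega$ on $D$ and an integer $t_0$ such that $\omega(D)\le\frac12m^{(1+\eps)N}$, and the subsets of $D$ of weight $t_0$ are exactly the sets $F_x$.
\end{lemma}

\begin{proof}
Let $\beta=\Delta m$ and
\begin{align*}
\ell(p_{i,u})&=-\Delta\,(u\beta^{i-1}+u^2\beta^N),\\
\ell(p_{e,u,u'})&=u\beta^{i-1}+u'\beta^{i'-1}+(u^2+u'^2)\beta^N .
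\end{align*}
Put $\Lambda=1+\sum_p|\ell(p)|$ and $\Xi=2^G|D|$. Number the groups $0,\dots,G-1$, and for $p$ in group $j$ define
\[
\omega(p)=\ell(p)+\Lambda(2^j+\Xi),\qquad t_0=\Lambda(2^G-1+G\,\Xi).
\]
Since $|\ell(p)|\le2\Delta m^2\beta^N$, the weight $\omega(D)$ is at most a polynomial in $|D|$ times $2^G\beta^N=(2^{1+\Delta/2}\Delta m)^N$. This gives the stated bound.

Reducing modulo $\Lambda$ and then modulo $\Xi$ shows that $\omega(F)=t_0$ iff $\ell(F)=0$, $|F|=G$, and the $G$ terms $2^j$ of $F$ add up to $2^G-1$. The last number is not a sum of fewer than $G$ powers of two, so no term can be repeated. Thus $\omega(F)=t_0$ iff $\ell(F)=0$ and $F$ has exactly one atom from each group.

For $F$ with one atom from each group, let $x_i$ be the value chosen at vertex $i$, and let $u_{e,i}$ be the value that the atom of edge $e$ gives to its end $i$. Then
\[
\ell(F)=\sum_i d_i\beta^{i-1}+d\beta^N,\quad
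d_i=\sum_{e\ni i}(u_{e,i}-x_i),\quad
d=\sum_i\sum_{e\ni i}(u_{e,i}^2-x_i^2).
\]
As $|d_i|<\beta$, we have $\ell(F)=0$ iff all $d_i$ and $d$ vanish. When all $d_i$ vanish, $d=\sum_i\sum_{e\ni i}(u_{e,i}-x_i)^2$. Hence $\ell(F)=0$ iff $F=F_x$.
\end{proof}

Let $A_N$ be the aggregate $\SUM\neq k$ over $D$ with weights $\omega$ and $k=\omega(D)-t_0$. The subsets of $D$ that falsify it are the complements of the sets $F_x$. Hence $D\models A_N$, and
\begin{equation}\label{eq:hit}
R\models_D A_N\iff R\text{ meets every }F_x .
\end{equation}

\subsection{Hashing to Sets of Small Width}

A subset $X$ of a product of finite sets has {\em width at most $d$} if every $s\in X$ has a {\em certificate} of size at most $d$. This is a set $J$ of coordinates such that all points that agree with $s$ on $J$ belong to $X$. Maps $\pi_1,\dots,\pi_N$ act on tuples by $\pi(x)=(\pi_1(x_1),\dots,\pi_N(x_N))$.

The next lemma is the core of the argument. It is independent of the parameters fixed above, and we will apply it twice.

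\begin{lemma}\label{lem:hash}
For every $\delta\in(0,1)$ there is $\gamma>0$ with the following property. Let $b,r,N,S$ be positive integers and $0\le d\le N$, with
\[
r\log(b+1)\le\gamma b\qquad\text{and}\qquad S\le 2^{(d-\delta N)b}.
\]
For any $X_1,\dots,X_S\subseteq(\F^b)^N$, there are maps $\pi_1,\dots,\pi_N:\F^b\to\F^r$ and a set $U\subseteq(\F^b)^N$ such that $\pi(U)=(\F^r)^N$ and every $\pi(X_a\cap U)$ has width at most $d$.
\end{lemma}

\begin{proof}
Put $m=2^b$, $v=2^r$ and $q=\lceil3/\delta\rceil$, and let $\mu$ denote uniform probability measure. Let $\mathcal P$ be the set of maps $\F^b\to\F^r$ whose output bits are polynomials of degree at most $2q$. A {\em cell} is a set $\pi^{-1}(s)$ with $\pi\in\mathcal P^N$ and $s\in(\F^r)^N$. Define
\[
\rho=(b+1)^{2qrN},\qquad \theta=\frac1{2S\rho\,(2v)^N}.
\]

\medskip\noindent{\em Step 1: the set $U$.}
Start with $U=(\F^b)^N$. As long as some $X_a\cap U$ meets some cell in a nonempty set of measure less than $\theta$, delete this set from $U$.

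Consider the deletions made for one index $a$. Let $\chi_j$ be the indicator function of the $j$th cell, and let $x^j$ be a point deleted at that step. Then $\chi_j(x^j)=1$, and $\chi_j(x^{j'})=0$ for $j'>j$. So the $\chi_j$ are linearly independent over $\F$. Each is a polynomial of degree at most $2qr$ in each of the $N$ blocks of $b$ variables, and these polynomials form a space of dimension at most $\rho$. Hence there are at most $\rho$ deletions for each $a$. At the end,
\begin{equation}\label{eq:gap}
1-\mu(U)\le\tfrac12(2v)^{-N},\qquad
\mu(X_a\cap U\cap C)\in\{0\}\cup[\theta,1]
\end{equation}
for all $a$ and all cells $C$.

\medskip\noindent{\em Step 2: one random map.}
Now choose $\pi_1,\dots,\pi_N$ independently and uniformly from $\mathcal P$. The values of $\pi_i$ at any $2q$ distinct points are independent and uniform, because a product of $2q-1$ affine functions can be $1$ at one of the points and $0$ at the others.

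Let $\Omega\subseteq\F^b$ with $|\Omega|\ge v$, and let $\xi$ count the points of $\Omega$ that are mapped to a given value. Then $\E\xi=|\Omega|/v\ge1$. In the expansion of $\E(\xi-\E\xi)^{2q}$, a term vanishes unless each of its points occurs at least twice. A term with $j\le q$ distinct points has absolute value at most $v^{-j}$. So this moment is at most $c_q(|\Omega|/v)^q$, where $c_q=(2q)^{2q}$, and therefore $\Pr[\xi=0]\le c_q(v/|\Omega|)^q$. A union bound over the $v$ values gives
\begin{equation}\label{eq:eta}
\mu(\Omega)^{q-1}\,\Pr[\pi_i(\Omega)\neq\F^r]\ \le\ \eta:=c_q\,v^{q+1}m^{1-q}.
\end{equation}
This also holds, trivially, when $|\Omega|<v$.

\medskip\noindent{\em Step 3: splitting a cell according to certificates.}
Fix $X=X_a\cap U$ and $s\in(\F^r)^N$. For $0\le i\le N$ and $J\subseteq[i]$, we define a nonnegative function $f_i^J$ of $x'=(x_{i+1},\dots,x_N)$, which depends only on $\pi_1,\dots,\pi_i$. Let $f_0^\emptyset$ be the indicator function of $X$. For $i\ge1$, put $g(u)=f_{i-1}^{J\setminus\{i\}}(u,x')$, and let $\Omega$ be the support of $g$. Call $g$ {\em full} if $\pi_i(\Omega)=\F^r$. If $g$ is full and $i\notin J$, or if $g$ is not full and $i\in J$, let
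\[
f_i^J(x')=\frac1m\sum_{u:\ \pi_i(u)=s_i}g(u).
\]
Otherwise let $f_i^J(x')=0$. The numbers $f^J=f_N^J$ have three properties.

(a) $\sum_Jf^J=\mu(X\cap\pi^{-1}(s))$. At each step exactly one of the two choices, $i\in J$ or $i\notin J$, receives the displayed sum. So by induction $\sum_{J\subseteq[i]}f_i^J(x')$ is the probability over $x_1,\dots,x_i$ that $(x_1,\dots,x_i,x')\in X$ and $\pi_j(x_j)=s_j$ for all $j\le i$.

(b) If $f^J>0$, then $J$ is a certificate for $s$ in $\pi(X)$. We show by induction that if $f_i^J(x')>0$ and $s'\in(\F^r)^i$ agrees with $s$ on $J$, then some $(x_1,\dots,x_i,x')\in X$ has $\pi_j(x_j)=s'_j$ for all $j\le i$. It suffices to find $u\in\Omega$ with $\pi_i(u)=s'_i$. For $i\in J$ it exists because the sum is positive, and for $i\notin J$ because $g$ is full.

(c) $\E[(f^J)^q]\le\eta^{|J|}$. Condition on $\pi_1,\dots,\pi_{i-1}$, which fixes $g$ and $\Omega$. By H\"older's inequality,
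\[
f_i^J(x')^q\le\mu(\Omega)^{q-1}\cdot\frac1m\sum_ug(u)^q .
\]
If $i\in J$, the left side vanishes unless $\pi_i(\Omega)\neq\F^r$. By (\ref{eq:eta}), the mean of the $q$th power, over $x'$ and the maps, is therefore multiplied by at most $\eta$ at each step $i\in J$. At the other steps it does not increase.

\medskip\noindent{\em Step 4: the choice of $\pi$.}
Call $\pi$ {\em bad} if $f^J\ge\theta2^{-N}$ for some $a$, some $s$, and some $J$ with $|J|>d$. By (c) and Markov's inequality, this has probability at most
\[
S\,(2v)^N\,(2^N/\theta)^q\,(c_qv^{q+1})^N\,m^{-(q-1)d}\ \le\ S^{q+1}m^{-(q-1)d}\,\zeta^N,
\]
where $\zeta=2c_qv^{q+2}\bigl(8v(b+1)^{2qr}\bigr)^q$. The assumption on $S$ gives
\[
S^{q+1}m^{-(q-1)d}\le m^{2d-(q+1)\delta N}\le m^{-N}.
\]
Moreover $\log\zeta=O_q(r\log(b+1))$. So for small enough $\gamma$ we have $\zeta<m/2$ and $m\ge8v^2$. Then $\pi$ is bad with probability less than $2^{-N}$.

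By Chebyshev's inequality, all fibres of $\pi_i$ have measure at least $1/(2v)$ with probability at least $1-4v^2/m\ge1/2$. This holds for all $i$ with probability at least $2^{-N}$. So we can fix a $\pi$ for which it holds and which is not bad.

Every $\pi^{-1}(s)$ then has measure at least $(2v)^{-N}$, and meets $U$ by (\ref{eq:gap}). If $s\in\pi(X_a\cap U)$, then (\ref{eq:gap}) and (a) give a set $J$ with $f^J\ge\theta2^{-N}$. Since $\pi$ is not bad, $|J|\le d$, and $J$ is a certificate by (b).
\end{proof}

\subsection{The Lower Bound}

We return to the setting of Section~\ref{sec:hard}. We need constraints on $\Gamma$ that are unsatisfiable, but can be satisfied on most of the graph. We use the familiar parity constraints of \cite{CFI92}, with a strategy of the kind studied in \cite{AD08}.

Let $|J|\le(1-3\eps)N$. Then $\Gamma-J$ has a component with at least $\eps N$ vertices. Otherwise some union of components would have between $\eps N$ and $2\eps N$ vertices, contradicting (\ref{eq:mixing}). By (\ref{eq:mixing}) this component is unique, and we denote it by $\Gamma_J$. If $J\subseteq J'$, then $\Gamma_{J'}\subseteq\Gamma_J$.

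Give charge $1$ to one vertex of $\Gamma_\emptyset$ and charge $0$ to all other vertices. A {\em colour} of a vertex is a labelling of its edges by bits whose sum modulo $2$ is its charge. At each vertex we identify the colours with $Z=\F^{\Delta-1}$. Colours at the two ends of an edge {\em agree} on it if they give it the same label. Since the total charge is odd, every colouring of all vertices disagrees on some edge.

A colouring of a set $J$ with $|J|\le(1-3\eps)N$ is {\em safe} if it is induced by a labelling of all edges that has the wrong parity at exactly one vertex, and this vertex lies in $\Gamma_J$. The empty colouring is safe, restrictions of safe colourings are safe, and a safe colouring agrees on all edges inside $J$. A safe colouring of $J$ also extends to a safe colouring of any $J'\supseteq J$ with $|J'|\le(1-3\eps)N$. To extend it, flip the labels along a path in $\Gamma_J$ from the wrong vertex to a vertex of $\Gamma_{J'}$.

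\begin{lemma}\label{lem:game}
Suppose a network over $D$ has a node $o$ that is derived by $R$ iff $R$ meets every $F_x$. Then it has more than $m^{(1-7\eps)N}$ nodes.
\end{lemma}

\begin{proof}
Assume that it has $S\le m^{(1-7\eps)N}$ nodes.

\medskip\noindent{\em Parameters.}
Choose $b_0$, depending only on $\eps$, so large that the first condition of Lemma~\ref{lem:hash} holds for $\delta=\eps/2$ with $b_0$ and $\Delta-1$ in place of $b$ and $r$. Let $\Phi$ be the set of all maps $\F^{b_0}\to Z$. Let $K$ be the least power of two that is at least $4b/\eps$. As $b$ is large, $K\ge2|Z|$. Identify $[K]\times\Phi$ with $\F^r$, where $r=O_\eps(\log b)$. For large $b$, the first condition of Lemma~\ref{lem:hash} then holds for $b$, $r$ and $\delta=\eps$.

\medskip\noindent{\em Inputs that do not derive $o$.}
For a node $a$, let $X_a$ be the set of $x\in\Sigma^N$ such that $D\setminus F_x$ does not derive $a$. Then $X_o=\Sigma^N$. Apply Lemma~\ref{lem:hash} to these sets with $\delta=\eps$ and $d=(1-6\eps)N$. We obtain maps $\pi_i:\Sigma\to[K]\times\Phi$ and a set $U$.

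\medskip\noindent{\em Inputs that derive $o$.}
Let $y$ be an $N\times K$ matrix with entries in $\F^{b_0}$. It assigns to each value $u\in\Sigma$ at vertex $i$ the colour
\[
\lambda^y_i(u)=\varphi(y_{i,\kappa}),\qquad\text{where }\pi_i(u)=(\kappa,\varphi).
\]
Let $R_y$ be the set of atoms $p_{e,u,u'}$ such that $\lambda_i^y(u)$ and $\lambda_{i'}^y(u')$ disagree on $e$, where $i<i'$ are the ends of $e$. Every colouring of all vertices disagrees on some edge, so $R_y$ meets every $F_x$ and derives $o$.

For $0\le j\le S$, let $Y_{a,j}$ be the set of $y$ such that $a$ is true at stage $j$ on input $R_y$. The number of these sets is $S(S+1)\le m^{2N}\le2^{\eps NKb_0/2}$. So Lemma~\ref{lem:hash} applies to them, with $NK$ coordinates, $\delta=\eps/2$ and $d=\eps NK$. We obtain maps $\varphi_{i,\kappa}\in\Phi$, which act entrywise as a map $\varphi$, and a set $V$ in the role of $U$.

\medskip\noindent{\em The hashed network.}
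Define
\begin{align*}
\hat X_a&=\bigl\{s\in[K]^N \bigm| (s_i,\varphi_{i,s_i})_{i\in[N]}\in\pi(X_a\cap U)\bigr\},\\
\hat Y_{a,j}&=\varphi(Y_{a,j}\cap V)\ \subseteq\ Z^{[N]\times[K]}.
\end{align*}
Thus $t\in\hat Y_{a,j}$ is a matrix of colours, and $s\in\hat X_a$ selects one entry in each row. The sets $\hat X_a$ have width at most $(1-6\eps)N$, and the sets $\hat Y_{a,j}$ have width at most $\eps NK$. They also have the following properties.
\begin{enumerate}
\item[(i)] $\hat X_o$ and $\hat Y_{o,S}$ are the full spaces, and $\hat Y_{a,0}=\emptyset$ for every gate $a$.
\item[(ii)] If $a=a_1\wedge a_2$ and $j\ge1$, then $\hat X_a\subseteq\hat X_{a_1}\cup\hat X_{a_2}$ and $\hat Y_{a,j}\subseteq\hat Y_{a_1,j-1}\cap\hat Y_{a_2,j-1}$.
\item[(iii)] If $a=a_1\vee a_2$ and $j\ge1$, then $\hat X_a\subseteq\hat X_{a_1}\cap\hat X_{a_2}$ and $\hat Y_{a,j}\subseteq\hat Y_{a_1,j-1}\cup\hat Y_{a_2,j-1}$.
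\item[(iv)] If $a$ is not a gate, $s\in\hat X_a$ and $t\in\hat Y_{a,j}$, then $a$ is an input in the group of an edge $e$, and the colours $t_{i,s_i}$ and $t_{i',s_{i'}}$ at the ends of $e$ disagree on $e$.
\end{enumerate}
Properties (i)--(iii) are inherited from the sets $X_a$ and $Y_{a,j}$. For (iv), take $x\in X_a$ and $y\in Y_{a,j}$ that are hashed to $s$ and $t$. Then $a$ is an input in $F_x\cap R_y$, and $\lambda_i^y(x_i)=\varphi_{i,s_i}(y_{i,s_i})=t_{i,s_i}$ for every $i$.

\medskip\noindent{\em A walk through the network.}
For $B\subseteq[N]\times[K]$, let $H(B)$ be the set of rows with more than $K/2$ entries in $B$. A {\em position} is a tuple $(a,j,s,t,I,B)$ such that
\begin{itemize}
\item $I$ is a certificate for $s$ in $\hat X_a$, and $|I|\le(1-6\eps)N$;
\item $B$ is a certificate for $t$ in $\hat Y_{a,j}$, and $|B|\le\eps NK$;
\item the colouring $i\mapsto t_{i,s_i}$ of $I\cup H(B)$ is safe.
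\end{itemize}
These bounds give $|I\cup H(B)|\le(1-4\eps)N$, so all the extensions of safe colourings made below exist. By (i) there is a position with $a=o$, $j=S$ and $I=B=\emptyset$.

Consider any position, put $H=H(B)$, and call the rows outside $I\cup H$ {\em free}. In a free row $i$, we may change $s_i$ and the entries of $t$ outside $B$, and we still have a position. We first choose $s_i$ in every free row so that $(i,s_i)\notin B$. There are three cases.

Suppose $a$ is not a gate, and let $e$ be the edge given by (iv). Extend the safe colouring to the two ends of $e$. The new vertices are free rows, so we can write their colours into the entries $t_{i,s_i}$. The selected colours now agree on $e$, contradicting (iv). Hence $a$ is a gate, and $j\ge1$ by (i).

Suppose $a=a_1\wedge a_2$. By (ii) we may assume that $s\in\hat X_{a_1}$, with a certificate $I'$ of size at most $(1-6\eps)N$. Restrict the safe colouring to $(I\cap I')\cup H$, and extend it to $I'\cup H$. The new vertices are free rows. Write their colours into the entries $t_{i,s_i}$, which leaves $t$ unchanged on $B$. By (ii), $(a_1,j-1,s,t,I',B)$ is a position.

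Suppose $a=a_1\vee a_2$. Each free row has at least $K/2\ge|Z|$ entries outside $B$. Change them so that every free row contains every colour. By (iii) we may assume that $t\in\hat Y_{a_1,j-1}$, with a certificate $B'$ of size at most $\eps NK$. Restrict the safe colouring to $I\cup(H\cap H(B'))$, and extend it to $I\cup H(B')$. The new vertices are free rows. In each of them, let $s_i$ select an entry of the required colour, which leaves $s$ unchanged on $I$. By (iii), $(a_1,j-1,s,t,I,B')$ is a position.

So every position leads to one with a smaller stage $j\ge 0$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $c>0$ and $T_0$ such that the following holds whenever $\min\{T,2^{cn}\}\ge T_0$. There is an aggregate $\SUM\neq k$, with at most $n$ atoms and total weight at most $T$, all of whose encodings have size at least
\[
\min\{T,2^{cn}\}^{1-\eps}.
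\]
The same holds for $\AVG\neq k$.
\end{theorem}

\begin{proof}
It suffices to prove the bound with exponent $1-9\eps$ for $\eps<1/10$. Fix $\Delta$ and $m$ as above. Put $c=1/(\Delta m^2)$ and $T'=\min\{T,2^{cn}\}$, and let $N$ be the largest even number with $m^{(1+\eps)N}\le T'$. Then $N\le cn$, so $A_N$ has fewer than $n$ atoms, and its total weight is at most $T/2$.

Suppose $A_N$ has an encoding of size $s$. By Lemma~\ref{lem:network}, equivalence (\ref{eq:hit}) and Lemma~\ref{lem:game},
\[
O(|D|+s\log^2s)\ >\ m^{(1-7\eps)N}\ \ge\ (T')^{1-8\eps}/m^2 .
\]
Since $|D|=O(\log T')$, this gives $s\ge(T')^{1-9\eps}$ once $T'$ is large.

For averages, add an atom $p_0$ of weight $-k$, where $k$ is the bound of $A_N$, and let $A'$ be the aggregate $\AVG\neq0$ with these weights. It has at most $n$ atoms and total weight at most $T$. For $I\subseteq D$ we have $I\cup\{p_0\}\models A'$ iff $I\models A_N$. Apply Lemma~\ref{lem:network} to $A'$, and replace the input $p_0$ by the constant $1$. The resulting network satisfies the hypothesis of Lemma~\ref{lem:game}, and the same calculation applies.
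\end{proof}

Combining Theorems~\ref{thm:translation} and~\ref{thm:lower} gives the following.

\begin{corollary}
For $\SUM\neq k$ and for $\AVG\neq k$, the worst-case size of a smallest encoding is $2^{\Theta(n)}$ when the weights are unrestricted. It is $T^{1+o(1)}$ when $T\to\infty$, $\log T=o(n)$ and $n=T^{o(1)}$.
\end{corollary}

\noindent{\bf Remark.}
The lower bound uses only the contexts $C_{R,D}$. It uses the one-to-one requirement of Definition~\ref{def:encoding} only to make the model $L$ in Lemma~\ref{lem:network} unique. We prove no lower bound for translations that may represent one answer set by several stable models.

\section{Conclusion}\label{sec:conclusion}

The representation of aggregate programs by strongly satisfiable programs extends to all standard aggregates and all comparisons, with a one-to-one correspondence of models. Only $\SUM\neq k$ and $\AVG\neq k$ need more than linearly many literals. For these two, normal rules that follow the partial sums achieve the optimal exponent of the total weight and the optimal order of the exponent in the number of atoms. Weight constraints, choices and loops cannot improve either.

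Two quantitative questions remain. We have not determined the constant in $2^{\Theta(n)}$: the upper bound has constant $1/2$, while our lower bound has a very small one. We also do not know whether the factor $n$ in the bound $O(nT)$ is needed.

\end{document}
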